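\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bS{\mathbb S}
\def\bX{\mathbb X}
\def\cS{\mathcal S}
\def\RA{56_{65}}

\title[Signability beyond three]{Signability and Circular Chromatic Numbers Beyond Three, and the Representations of $56_{65}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Guzm\'an-Pro, Jahn, Kone\v{c}n\'y, and Winkler described the graphs with circular chromatic number below 3 by means of anti-triangle-signings. We extend their description to every real threshold $r\geq 3$. The extension needs one more condition, automatic for $r=3$, namely that holes dominate. Both this condition and the range of $r$ are sharp. The proof rests on a structure theorem which yields a class of circular-perfect graphs. We also extend their universal signed graph from 3 to every integer $k\geq 3$, and from finite to countable graphs. Finally, we prove that the relation algebra $\RA$ has exactly one countable square representation, and we answer their three questions about it.
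\end{abstract}

\maketitle

\section{Introduction}
Bodirsky, Guzm\'an-Pro, Jahn, Kone\v{c}n\'y, and Winkler~\cite{BGJKW} recently found a link between circular colourings, signed graphs, and the relation algebra $\RA$.\footnote{Definitions are in Sections~\ref{sec:signings}, \ref{sec:circular}, and~\ref{sec:ra}.} A \emph{hole} is a chordless cycle of length at least 4. An \emph{anti-triangle-signing} labels the edges of a graph by elements of $\Z_2$ so that the labels sum to $0$ on every triangle and to $1$ on every hole. They proved that a finite graph $G$ has circular chromatic number $\chi_c(G)<3$ exactly when it extends to a triangle-free graph whose complement has such a signing \cite[Theorem~1.2]{BGJKW}. They also built a signed graph containing all anti-triangle-signings of finite graphs without three independent vertices \cite[Theorem~1.3]{BGJKW}. From it they obtained a finitely bounded universal square representation of $\RA$ \cite[Theorem~1.4]{BGJKW}.

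One cannot simply replace 3 by a larger number. The wheel $W_5$ is $K_4$-free and its complement $C_5+K_1$ is anti-triangle-signable, but $\chi_c(W_5)=4$. Our first result identifies the missing condition. Call a graph \emph{hole-dominated} if every vertex outside a hole has a neighbour on that hole. Complements of triangle-free graphs are always hole-dominated, so the case $k=3$ below is the theorem from~\cite{BGJKW}.

\begin{theorem}\label{thm:chi}
Let $k\geq 3$ be an integer. A finite graph $G$ satisfies $\chi_c(G)<k$ if and only if it is a spanning subgraph of a $K_k$-free graph whose complement is anti-triangle-signable and hole-dominated.

The same holds for every real $r\geq 3$ in place of $k$, if ``$K_k$-free'' is replaced by ``containing no circular clique $K_{p/q}$ with $p/q\geq r$ as a subgraph''.
\end{theorem}

The statement fails for every $r$ with $2<r<3$, and it fails if the holes of any one length are excused from dominating (Proposition~\ref{prop:sharp}). We derive it from the following theorem.

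\begin{theorem}\label{thm:perfect}
Let $G$ be a finite graph whose complement is anti-triangle-signable and hole-dominated. Then $G$ has a homomorphism to a circular clique which is an induced subgraph of $G$. In particular, $G$ is circular-perfect.
\end{theorem}

Brandt~\cite{Brandt} gave an earlier characterization of $\chi_c<3$, and Zhu~\cite{Zhu01} raised the question whether it extends to larger integers. Bodirsky and Guzm\'an-Pro~\cite{BG} recast it in terms of forbidden induced subgraphs and pointed out that their version generalizes. A characterization for all integers by circular orderings is given in~\cite{GHH}. Complements of proper circular-arc graphs are circular-perfect by a theorem of Bang-Jensen and Huang~\cite{BH}. The complements in Theorem~\ref{thm:perfect} need not be circular-arc graphs (all chordal graphs and the cube qualify), and most of our work goes into determining their structure.

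We next turn to universality. For an integer $k\geq 3$, let $\bS_k$ be the following signed graph on $\Q$. Distinct $x$ and $y$ are adjacent if $\lvert\sqrt2(x-y)-mk\rvert<1$ for some $m\in\Z$, and then the sign of $xy$ is $m$ modulo 2.

\begin{theorem}\label{thm:universal}
Let $k\geq 3$. A countable signed graph $(H,\sigma)$ has a sign-preserving embedding into $\bS_k$ if and only if
\begin{enumerate}
\item $\sigma$ is an anti-triangle-signing,
\item $H$ has no independent set of size $k$, and
\item $H$ is hole-dominated, is $\{\text{claw},\text{net},\text{tent}\}$-free, and has no hole of length at most $k$.
\end{enumerate}
\end{theorem}

For $k=3$, condition (3) follows from (2), and we get \cite[Theorem~1.3]{BGJKW} for countable graphs. This case leads to a classification of the representations of $\RA$.

\begin{theorem}\label{thm:unique}
Up to isomorphism, $\bS_3$ is the only countable square representation of $\RA$. The algebra has no finite representation, and all of its representations are universal. All of its square representations are finitely bounded and elementarily equivalent.
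\end{theorem}

So the signed graph constructed in~\cite{BGJKW} is $\bS_3$, whichever choices are made in its construction. The next theorem therefore answers \cite[Questions~6.1 and~6.2]{BGJKW}. The remaining question of that paper is answered in Section~\ref{sec:conclusion}.

\begin{theorem}\label{thm:homogeneous}
The structure $\bS_3$ becomes homogeneous after adding one first-order definable relation of arity four. The generic $\Z_6$-coloured linear order is a precompact Ramsey expansion of the resulting structure, and it has the expansion property.
\end{theorem}

\section{Signings and holes}\label{sec:signings}
Graphs are simple and non-empty. We write $N(v)$ and $N[v]$ for the open and closed neighbourhood of $v$, and $\alpha(H)$ for the independence number of $H$. A graph is \emph{$F$-free} if it has no induced copy of $F$, and \emph{chordal} if it has no hole. The wheel $W_n$ is $C_n$ together with a vertex adjacent to all of it. The \emph{claw} is the star with three leaves. The \emph{net} is a triangle with a pendant edge at each vertex, and the \emph{tent} is the complement of the net. For $m\geq2$, the \emph{book} with $m$ pages consists of an edge $ab$ and $m$ paths $aa_ib_ib$ which are disjoint except for their ends. The book with two pages is the \emph{domino}.

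A \emph{signing} of $H$ is a map $\sigma\colon E(H)\to\Z_2$, and the sign of a cycle is the sum of the signs of its edges. \emph{Switching} at a vertex adds $1$ to the signs of its edges; it does not change the sign of any cycle. Two signings which agree on all chordless cycles differ by switching at a set of vertices (\cite{Zas}; see \cite[Theorem~2.4]{BGJKW}). Hence, given an anti-triangle-signing, the edges of a chordal induced subgraph can all be switched to $0$. The same holds for the edges inside $N[v]$: switch the edges at $v$ to $0$ and use the triangles through $v$.

Let $\cS$ be the class of finite graphs which are anti-triangle-signable and hole-dominated. It is closed under induced subgraphs. A graph in $\cS$ will always come with a fixed anti-triangle-signing $\sigma$.

The basic examples come from the circle. For a real $\rho\geq3$ and a map $f\colon V\to\R$, let $H_\rho(f)$ be the signed graph on $V$ in which distinct $x,y$ are adjacent if $\lvert f(y)-f(x)-m\rho\rvert<1$ for some $m\in\Z$. This $m$ is unique, and its parity is the sign of $xy$.

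\begin{lemma}\label{lem:circle}
The signing of $H_\rho(f)$ is an anti-triangle-signing. The graph is hole-dominated, and each of its holes has length greater than $\rho$.
\end{lemma}
\begin{proof}
Give a step from $x$ to a neighbour $y$ the length $f(y)-f(x)-m\rho\in(-1,1)$. The step lengths along a cycle sum to $w\rho$ for an integer $w$, and the sign of the cycle is the parity of $w$. For a triangle, $\lvert w\rho\rvert<3$ gives $w=0$.

On a hole $x_0\dots x_{\ell-1}$, two consecutive steps are both positive or both negative, since otherwise there is a chord. So we may assume that the partial sums satisfy $0=s_0<s_1<\dots<s_\ell=w\rho$. If $w\geq2$, take $i$ with $s_i\leq\rho<s_{i+1}$. Since $s_2<\rho<s_{\ell-2}$, we have $2\leq i\leq\ell-3$, and $x_0x_i$ is a chord. Thus $w=1$. It follows that $\ell>\rho$, and that every point of $\R/\rho\Z$ is at distance less than 1 from some $f(x_i)$.
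\end{proof}

The next two lemmas use the parity arguments familiar from the study of wheels and three path configurations.

\begin{lemma}\label{lem:vertex}
Let $C$ be a hole of $H\in\cS$ and let $v\notin C$. Either the neighbours of $v$ on $C$ induce a non-empty path, or $C$ has length 6 and they are three pairwise non-adjacent vertices. In particular, $v$ is not adjacent to all of $C$.
\end{lemma}
\begin{proof}
The vertex $v$ has a neighbour on $C$. If it has just one, or just two adjacent ones, we are done. Otherwise its neighbours cut $C$ into \emph{sectors}. Call a sector \emph{long} if it has an interior vertex. Together with $v$, a long sector forms a hole and any other sector forms a triangle. The signs of these cycles sum to $\sigma(C)=1$, so the number of long sectors is odd. If it is one, the neighbours of $v$ induce a path.

Suppose that it is at least three, and let $u$ be an interior vertex of a long sector $S$. For every other long sector $S'$, the vertex $u$ has a neighbour on the hole formed by $S'$ and $v$. This neighbour must be a common end of $S$ and $S'$. Hence there are exactly three long sectors, $u$ is adjacent to both ends of $S$, and both sectors next to $S$ are long. As $S$ was arbitrary, $C$ consists of three sectors with two edges each.
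\end{proof}

\begin{lemma}\label{lem:edge}
Let $C$ be a hole of $H\in\cS$, and let $u,v\notin C$ be adjacent vertices whose neighbours on $C$ induce disjoint paths $I$ and $J$. Then $I$ and $J$ are single vertices, and $C\cup\{u,v\}$ induces a domino.
\end{lemma}
\begin{proof}
There are two subpaths of $C$ which join $I$ to $J$ and have no interior vertex in $I\cup J$. Each forms a cycle with $u$ and $v$. Modulo 2, the edge set of $C$ is the sum of these two cycles, the triangles formed by $u$ and an edge of $I$, and the triangles formed by $v$ and an edge of $J$. Since $\sigma(C)=1$, the two cycles cannot both be holes. A chord is possible only if $I=\{i\}$ and $J=\{j\}$ with $ij$ an edge. Then $uijv$ is a hole. It dominates $C$, so $C$ has length 4.
\end{proof}

We will use the following description of proper Helly circular-arc graphs. The form stated here can be found in \cite[Section~2]{Cao}.

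\begin{theorem}[Tucker~\cite{Tucker}; Lin, Soulignac, and Szwarcfiter~\cite{LSS}]\label{thm:arcs}
A finite graph has no induced claw, net, tent, $W_4$, $W_5$, $\overline{C_6}$, or $C_\ell+K_1$ with $\ell\geq4$ if and only if it is the intersection graph of closed arcs of a circle such that all endpoints are distinct, no arc contains another, and no three or fewer arcs cover the circle.
\end{theorem}

Graphs in $\cS$ are $(C_\ell+K_1)$-free by definition, $\{W_4,W_5\}$-free by Lemma~\ref{lem:vertex}, and $\overline{C_6}$-free by Lemma~\ref{lem:edge}. So every $\{\text{claw},\text{net},\text{tent}\}$-free $H\in\cS$ has such a family of arcs. Number the arcs by $\Z_n$ in the cyclic order of their initial points, and unroll the circle to obtain intervals $I_i$ for $i\in\Z$. Let $\varphi(i)$ be the largest $j$ such that $I_j$ begins in $I_i$. We call $\varphi$ a \emph{reach function} of $H$. It is non-decreasing and satisfies
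\[
\varphi(i)\geq i,\qquad \varphi(i+n)=\varphi(i)+n,\qquad \varphi^3(i)<i+n.
\]
For $i<j$, the intervals $I_i$ and $I_j$ meet if and only if $j\leq\varphi(i)$. Two vertices of $H$ are adjacent if and only if some intervals representing them meet.

\section{Circular chromatic numbers}\label{sec:circular}
A \emph{circular $\rho$-colouring} of $G$ maps its vertices to $\R/\rho\Z$ so that adjacent vertices are at distance at least 1, and $\chi_c(G)$ is the least $\rho\geq1$ for which one exists. For $p\geq2q$ or $p=q=1$, the \emph{circular clique} $K_{p/q}$ has vertex set $\Z_p$, and two vertices are adjacent if their cyclic distance is at least $q$. We do not require $p$ and $q$ to be coprime. One has $\chi_c(K_{p/q})=p/q$; see~\cite{Zhu01}. A graph is \emph{circular-perfect}~\cite{Zhu05} if, for each induced subgraph $G'$, the number $\chi_c(G')$ is the largest $p/q$ such that $K_{p/q}$ has a homomorphism to $G'$.

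Let $C_n^d$ be the graph on $\Z_n$ in which distinct vertices are adjacent if their cyclic distance is at most $d$. For $n>3d\geq0$, its complement is $K_{n/(d+1)}$. Call a graph \emph{stiff} if it has no distinct vertices $u,v$ with $N[u]\subseteq N[v]$. Our main tool is the following classification.

\begin{theorem}\label{thm:structure}
The stiff graphs in $\cS$ are the graphs $C_n^d$ with $n>3d\geq0$, the books, the cube, and the cube minus a vertex.
\end{theorem}

The proof depends on whether there is an induced domino.

\begin{lemma}\label{lem:domino}
Let $\{a,b,a_1,b_1,a_2,b_2\}$ induce a domino in $H\in\cS$, labelled as in Section~\ref{sec:signings}. Let $v$ be another vertex and let $T$ be the set of its neighbours in the domino.
\begin{enumerate}
\item If $a,b\notin T$, then $T$ is $\{a_1,a_2\}$ or $\{b_1,b_2\}$.
\item If $a,b\in T$, then $T$ is $\{a,b\}$, $\{a,b,a_1,a_2\}$, or $\{a,b,b_1,b_2\}$.
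\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $T$ meets both $\{a_1,b_1\}$ and $\{a_2,b_2\}$. If $a_1,b_2\in T$, then the hole $va_1abb_2$ and the vertex $b_1$ contradict Lemma~\ref{lem:vertex}. By symmetry, $T$ does not contain both $a_2$ and $b_1$. The claim follows.

(2) By Lemma~\ref{lem:vertex}, $T$ does not contain both $a_i$ and $b_i$. If $a_1\in T$, then $va_1b_1b$ is a hole. It dominates $a_2$, so $a_2\in T$. The other cases are symmetric.
\end{proof}

\begin{lemma}\label{lem:cube}
If a stiff graph $H\in\cS$ has an induced copy $W$ of the cube minus a vertex, then $H$ is $W$ or the cube.
\end{lemma}
\begin{proof}
Write $W=\{h,x_1,x_2,x_3,y_1,y_2,y_3\}$, where $x_i$ is adjacent to $h$ and to $y_j$ for $j\neq i$. Below, $\{i,j,l\}=\{1,2,3\}$. The graph $W$ contains the holes $F_i=hx_jy_ix_l$ and the hexagon $W-h$. Also, $W-y_i$ is a domino in which $h$ and $x_i$ play the roles of $a$ and $b$. Call $T=N(v)\cap W$ the \emph{type} of a vertex $v\notin W$. We claim that $T$ is one of
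\begin{equation}\label{eq:types}
N[p]\cap W\ \ (p\in W),\qquad \{y_1,y_2,y_3\},\qquad \{h,x_i\}.
\end{equation}

Suppose that $h\notin T$. If $T$ contains no $x_i$, then $T=\{y_1,y_2,y_3\}$ by Lemma~\ref{lem:domino}(1). If $T$ contains every $x_i$, then Lemma~\ref{lem:vertex} for the holes $F_i$ shows that $T$ contains the whole hexagon, which is impossible. Otherwise $x_i\notin T$ and $x_j\in T$ for some $i,j$. Then $T\setminus\{y_i\}=\{x_j,x_l\}$ by Lemma~\ref{lem:domino}(1), and $y_i\in T$ by Lemma~\ref{lem:vertex} for $F_i$.

Suppose that $h\in T$. The set $T$ meets the hexagon, so by Lemma~\ref{lem:vertex} for the holes $F_1,F_2,F_3$ it contains some $x_i$. By Lemma~\ref{lem:domino}(2), $T\setminus\{y_i\}$ is $\{h,x_i\}$, $N[h]\cap W$, or $N[x_i]\cap W$. Each of these contains both or neither of $x_j,x_l$, so $y_i\notin T$ by Lemma~\ref{lem:vertex} for $F_i$. This proves the claim.

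No two sets in \eqref{eq:types} differ in exactly one vertex. Indeed, those containing $h$ have even size and the others have size 3, so that vertex would have to be $h$, and adding $h$ to a listed set of size 3 never gives a listed set.

Now suppose that some $u$ has type $N[p]\cap W$. Replacing $p$ by $u$ gives another copy of $W$. The types of any further vertex with respect to the two copies can differ only at $p$, so they agree. Hence $N[u]=N[p]$, contradicting stiffness. So only the types $\{y_1,y_2,y_3\}$ and $\{h,x_i\}$ remain.

By Lemma~\ref{lem:edge} for $F_j$, a vertex $v$ of type $\{h,x_i\}$ has no neighbour of type $\{y_1,y_2,y_3\}$. Then $N[v]\subseteq N[h]$, so there is no such $v$. Finally, any two vertices $u,u'$ of type $\{y_1,y_2,y_3\}$ are adjacent, as otherwise the hole $uy_1u'y_2$ does not dominate $h$. These vertices thus have equal closed neighbourhoods, and there is at most one of them.
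\end{proof}

\begin{lemma}\label{lem:book}
If a stiff graph $H\in\cS$ has an induced domino, then it is a book, the cube, or the cube minus a vertex.
\end{lemma}
\begin{proof}
Label the domino as before. If some vertex is adjacent to neither $a$ nor $b$, then by Lemma~\ref{lem:domino}(1) it extends the domino to a cube minus a vertex, and Lemma~\ref{lem:cube} applies. So assume that the other vertices are partitioned into
\[
A=N(a)\setminus N[b],\qquad B=N(b)\setminus N[a],\qquad M=N(a)\cap N(b).
\]
By stiffness, every vertex of $A\cup M$ has a neighbour in $B$, and every vertex of $B\cup M$ has a neighbour in $A$. Switch so that the edges inside $N[a]$ have sign $0$, and then switch at vertices of $B$ so that the edges inside $N[b]$ have sign $0$ as well. An edge between $A$ and $B$ forms a hole with $a$ and $b$, so it has sign $1$.

For $x\in A$ put $B_x=N(x)\cap B$. The following hold, as do their analogues with $A$ and $B$ exchanged.
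\begin{enumerate}
\item[(i)] \emph{$B_x$ is a clique.} Otherwise non-adjacent $x',x''\in B_x$ give the hole $xx'bx''$ of sign $0$.
\item[(ii)] \emph{If $x,y\in A$ are adjacent, then one of $B_x,B_y$ contains the other.} Otherwise take $x'\in B_x\setminus B_y$ and $y'\in B_y\setminus B_x$. Then $xx'y'y$ or $xx'by'y$ is a hole of sign $0$.
\end{enumerate}
Write $u\simeq v$ if $u$ and $v$ are equal or adjacent. By (i), (ii), and their analogues,
\begin{equation}\label{eq:match}
x\simeq y\iff x'\simeq y'\qquad\text{for all $x,y\in A$, $x'\in B_x$, $y'\in B_y$.}
\end{equation}
The relation $\simeq$ is transitive on $A$. Indeed, suppose that $x\simeq y\simeq z$ and $x\not\simeq z$. By \eqref{eq:match} the non-empty sets $B_x$ and $B_z$ are disjoint, so by (ii) both lie in $B_y$. Then (i) and \eqref{eq:match} give $x\simeq z$, a contradiction. The same holds on $B$. By \eqref{eq:match}, the components of the graph induced by $A\cup B$ are therefore of the form $A^1\cup B^1,\dots,A^m\cup B^m$, where the $A^i\subseteq A$ and $B^i\subseteq B$ are non-empty cliques. Since $a_1\not\simeq a_2$, we have $m\geq2$.

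Suppose that $w\in M$. Take a neighbour $x$ of $w$ in some $A^i$, and take $x'\in B_x$. The vertices $w$ and $x'$ are non-adjacent, since the triangle $wxx'$ would have sign $1$. So $wxx'b$ is a hole. It dominates $A\setminus A^i$, and hence $w$ is adjacent to all of $A\setminus A^i$. Repeating the argument with another index shows that $w$ is adjacent to all of $A$. By symmetry $w$ is adjacent to all of $B$, including $x'$, a contradiction.

Thus $M=\emptyset$. By (ii), any two vertices of $A^i$ now have comparable closed neighbourhoods. So $\lvert A^i\rvert=1$, likewise $\lvert B^i\rvert=1$, and $H$ is a book.
\end{proof}

\begin{lemma}\label{lem:web}
If a stiff graph $H\in\cS$ is domino-free, then it is $C_n^d$ for some $n>3d\geq0$.
\end{lemma}
\begin{proof}
We may assume that $H$ has an edge. A vertex is \emph{simplicial} if its neighbourhood is a clique. By Dirac's theorem, a chordal graph is complete or has two non-adjacent simplicial vertices. In a stiff graph every simplicial vertex is isolated. So $H$ has a hole. It follows that $H$ is connected and has no simplicial vertex.

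Every hole $C$ has the following properties.
\begin{enumerate}
\item[(a)] The neighbours on $C$ of a vertex outside $C$ induce a path.
\item[(b)] Two adjacent vertices outside $C$ have a common neighbour on $C$.
\item[(c)] Every vertex outside $C$ has at least two neighbours on $C$.
\end{enumerate}
Property (a) is Lemma~\ref{lem:vertex}, whose exceptional case contains a domino. Property (b) is Lemma~\ref{lem:edge}. For (c), if $x$ is the only neighbour of $v$ on $C$, then (b) gives $N[v]\subseteq N[x]$.

Fix any vertex $c$. By stiffness, each neighbour of $c$ has a neighbour in $H-N[c]$. Let $D$ be a component of $H-N[c]$, and let $K\subseteq N(c)$ be the set of vertices outside $D$ with a neighbour in $D$.

\emph{The set $K$ is not a clique.} Suppose that it is. If $D\cup K$ induced a chordal graph, then by Dirac's theorem $D$ would contain a simplicial vertex of $H$. So $D\cup K$ contains a hole $C$. By (c), the vertex $c$ has exactly two neighbours $x,y$ on $C$, and they are adjacent. By stiffness there is $u\in N(c)\setminus N[x]$, and $u\notin C$. By (b), $u$ is adjacent to $y$. By (a) and (c), $u$ is also adjacent to the other neighbour of $y$ on $C$, which lies in $D$. Thus $u\in K\setminus N[x]$, a contradiction.

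\emph{The component $D$ is all of $H-N[c]$.} Join two non-adjacent vertices $x,y\in K$ by a shortest path through $D$. With $c$ it forms a hole. A vertex of another component has no neighbour on this hole except possibly $x$ and $y$, which contradicts (a) and (c).

Since $H$ is hole-dominated, $D$ is chordal. Switch so that all edges inside $N[c]$ and all edges inside $D$ have sign $0$. For $x\in N(c)$, all edges from $x$ to $D$ have the same sign $s(x)$. Otherwise $D\cup\{x\}$ would contain a cycle of sign $1$ and hence a hole, on which $c$ would have at most one neighbour. For non-adjacent $x,y\in N(c)$, the hole through $c$, $x$, $D$, and $y$ shows that
\begin{equation}\label{eq:sides}
s(x)\neq s(y).
\end{equation}
We now exclude the claw, the tent, and the net, using that $c$ was arbitrary.

By \eqref{eq:sides}, $c$ is not the centre of a claw.

Suppose that $abc$ is the inner triangle of a tent, whose other vertices $x$, $y$, and $z$ are adjacent to $\{a,b\}$, $\{b,c\}$, and $\{a,c\}$, respectively. Applying \eqref{eq:sides} to the non-edges $ay$, $yz$, and $zb$ gives $s(a)\neq s(b)$. Since $x\in D$, the triangle $abx$ has sign $1$, a contradiction.

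Suppose that the triangle $abc$ and the edges $aa',bb',cc'$ induce a net. Let $P$ be a shortest path in $D$ whose first vertex is adjacent to $c'$ and whose last vertex $p$ is adjacent to $a$ or $b$, say to $a$. Then $C=cc'Pa$ is a hole. Let $q$ be the neighbour of $p$ on $C$ other than $a$. The neighbours of $b$ on $C$ lie in $\{c,a,p\}$. As $b'$ is adjacent to $b$ and not to $a$, it is not on $C$. By (b), both $b$ and $b'$ are adjacent to $p$. By (a) and (c), $b'$ is adjacent to $q$. Hence $q\neq c'$, so $q$ lies on $P$ and is adjacent to neither $a$ nor $b$. Since $p$ is adjacent to $b$, we may exchange $a$ and $b$ in this argument, and find that $a'$ is adjacent to $p$ and $q$ too. Now $p$ is adjacent to all of the hole $aa'qb'b$, contradicting (a).

So $H$ has a reach function $\varphi$. If $\varphi(i)=\varphi(i+1)$, then every interval meeting $I_{i+1}$ meets $I_i$, contradicting stiffness. Thus $\varphi$ is strictly increasing. Since $\varphi(i+n)=\varphi(i)+n$, there is $d$ with $\varphi(i)=i+d$ for all $i$. Hence $H=C_n^d$, and $\varphi^3(i)<i+n$ gives $n>3d$.
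\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemmas~\ref{lem:book} and~\ref{lem:web}, the list is complete. The listed graphs are clearly stiff, and it remains to see that they lie in $\cS$. For $C_n^d$, apply Lemma~\ref{lem:circle} with $f(i)=i/(d+\frac13)$ and $\rho=n/(d+\frac13)$. In a book, give sign $1$ to the edges $a_ib_i$. In the cube, give sign $1$ to three edges such that each face contains exactly one of them. The holes of the cube are its faces and four hexagons, each hexagon being a sum of three faces. All holes of these graphs dominate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
We use induction on the number of vertices. Let $H=\overline G$. If $N[u]\subseteq N[v]$ in $H$ for distinct $u$ and $v$, then sending $v$ to $u$ gives a homomorphism from $G$ to $G-v$, and the induction hypothesis applies. Otherwise Theorem~\ref{thm:structure} shows that $G$ is a circular clique or that $H$ is bipartite. In the latter case $G$ has a homomorphism to its largest clique by K\H{o}nig's theorem. Circular-perfection follows because $\cS$ is closed under induced subgraphs.
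\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Let $r\geq3$ and $\chi_c(G)<r$. Stretching and perturbing an optimal circular colouring, we get $f\colon V(G)\to\R$ such that, modulo $r$, adjacent vertices are at distance greater than 1 and no two vertices are at distance exactly 1. Let $G'$ be the complement of the graph $H_r(f)$. Then $G$ is a spanning subgraph of $G'$, and $\overline{G'}\in\cS$ by Lemma~\ref{lem:circle}. The ends of every edge of $G'$ are at distance greater than 1, so shrinking the circle slightly gives $\chi_c(G')<r$. Hence $G'$ contains no $K_{p/q}$ with $p/q\geq r$. This includes $K_k$ if $r=k$.

Conversely, let $G$ be a subgraph of $G'$ with $\overline{G'}\in\cS$. By Theorem~\ref{thm:perfect}, $G'$ contains some $K_{p/q}$ with $\chi_c(G)\leq\chi_c(G')=p/q$. This proves the statement for real $r$. For the integer statement, note that if $p/q\geq k$, then $0,q,\dots,(k-1)q$ form a clique in $K_{p/q}$.
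\end{proof}

\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item The statement of Theorem~\ref{thm:chi} is false for every $r$ with $2<r<3$.
\item For every $\ell\geq4$ there is a finite anti-triangle-signable graph $H$ in which all holes of length other than $\ell$ dominate, and such that $\chi_c(\overline H)\geq\alpha(H)+1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\overline{G'}\in\cS$ and $2<\chi_c(G')<3$. By the proof of Theorem~\ref{thm:perfect}, $\chi_c(G')=n/(d+1)$ with $n>3d$. So $\chi_c(G')$ has the form $3-1/q$ or $3-2/q$. Only finitely many such numbers are below $r$. Choose a rational $s\in(2,r)$ above all of them, and a graph $G$ with $\chi_c(G)=s$. Every supergraph $G'$ of $G$ with $\overline{G'}\in\cS$ has $\chi_c(G')\geq r$. By Theorem~\ref{thm:perfect}, it contains some $K_{p/q}$ with $p/q\geq r$.

(2) We use three standard facts from~\cite{Zhu01}. A graph with a universal vertex has $\chi_c=\chi$. Every finite graph $G$ has a homomorphism to some $K_{p/q}$ with $p/q=\chi_c(G)$ and $p\leq\lvert V(G)\rvert$. For coprime $p$ and $q$, every endomorphism of $K_{p/q}$ is an automorphism.

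For odd $\ell$, take $H=C_\ell+K_1$. Then $\alpha(H)=(\ell+1)/2$ and $\chi_c(\overline H)=\chi(\overline H)=(\ell+3)/2$.

For even $\ell$, put $n=3\ell-3$. Let $H$ consist of $C_n$ and a vertex $v$ adjacent to both ends of three equally spaced edges. Its holes are $C_n$, which dominates, and three holes of length $\ell$. Giving sign $1$ to one edge of each long sector yields an anti-triangle-signing. Also, $\alpha(H)=(n-1)/2$.

Write $\chi_c(\overline H)=p/q$ with $p\leq n+1$. Since $\overline H$ contains $\overline{C_n}=K_{n/2}$, we have $p/q\geq n/2$, and so $q\leq2$. If $p/q<(n+1)/2$, then $\overline H$ has a homomorphism to $\overline{C_n}$, which we may take to be the identity on $\overline{C_n}$. The image of $v$ and its two neighbours on $C_n$ are then all adjacent to $v$ in $H$. But $v$ has no three consecutive neighbours.
\end{proof}

\section{The generic circular $K_k$-free graph}\label{sec:generic}
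Fix $k\geq3$. Let $\C_k$ be the graph on a countable dense subset of $\R/k\Z$, with no two points at integer distance, in which points at distance greater than 1 are adjacent. For $k=3$ this is the generic circular triangle-free graph of~\cite{BG}. Since $\bS_k=H_k(f)$ for $f(x)=\sqrt2x$, the underlying graph of $\bS_k$ is $\overline{\C_k}$.

We cut the circle into arcs of length 1 and superimpose them, as was done for the dense local order and its relatives in~\cite{LNS,NVT,DB}. A \emph{coloured order} is a linear order $(X,<)$ with a map $c\colon X\to\Z_{2k}$. It \emph{induces} the signed graph on $X$ in which a pair $x<y$ is
\begin{itemize}
\item an edge of sign $0$ if $c(y)-c(x)\in\{0,-1\}$,
\item an edge of sign $1$ if $c(y)-c(x)\in\{k,k-1\}$, and
\item a non-edge otherwise.
\end{itemize}
Suppose that the values of $f\colon V\to\R$ have distinct fractional parts. Order $V$ by these fractional parts and put $c(x)=\lfloor f(x)\rfloor$ modulo $2k$. This coloured order induces $H_k(f)$.

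A coloured order is \emph{generic} if it is countably infinite, has no endpoints, and contains every colour strictly between any two points. By back-and-forth, every finite partial isomorphism between generic coloured orders extends to an isomorphism, and every countable coloured order embeds into a generic one. (The same argument with colours in $\Z_k$ shows that $\C_k$ does not depend on the dense set.) For $\theta\notin\sqrt2\,\Q+\Z$, the map $x\mapsto\sqrt2x-\theta$ gives a generic coloured order $\bX_\theta$ on $\Q$ which induces $\bS_k$. Theorem~\ref{thm:universal} therefore follows from the next proposition.

\begin{prop}\label{prop:order}
A signed graph $(H,\sigma)$ of any cardinality is induced by a coloured order if and only if it satisfies conditions (1)--(3) of Theorem~\ref{thm:universal}.
\end{prop}
\begin{proof}
By compactness we may assume that $H$ is finite. If $(H,\sigma)$ is induced by a coloured order, then it is $H_k(f)$ for some $f$ whose values have distinct fractional parts. Among any $k$ such points on $\R/k\Z$, two are at distance less than 1, which gives (2). Conditions (1) and (3) follow from Lemma~\ref{lem:circle} and from Theorem~\ref{thm:arcs}, applied to arcs of a common length slightly below 1.

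Conversely, assume (1)--(3). Let $n=\lvert V(H)\rvert$, let $\varphi$ be a reach function of $H$, and put $\psi(i)=\varphi(i)+1$. For all $i$,
\begin{equation}\label{eq:rotation}
\varphi^k(i)<i+n<\psi^k(i).
\end{equation}
If the first inequality failed, the arcs $i,\varphi(i),\dots,\varphi^{k-1}(i)$ would cover the circle. A minimal covering subfamily has at least four members, so it would induce a hole of length at most $k$. If the second failed, the arcs $i,\psi(i),\dots,\psi^{k-1}(i)$ would be pairwise disjoint.

We look for reals $t_i$, $i\in\Z$, with
\begin{equation}\label{eq:system}
t_{i+n}=t_i+k,\qquad t_i<t_{i+1},\qquad t_{\varphi(i)}<t_i+1<t_{\psi(i)}.
\end{equation}
This is a finite system of difference constraints in $t_0,\dots,t_{n-1}$, of the kind used for unit circular-arc graphs in~\cite{Soulignac}. Such a system of strict inequalities is solvable if every cycle of constraints has positive total weight. To check this, allow three kinds of move from $i$ to $j$:
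\begin{itemize}
\item a \emph{rise}, of weight $1$, if $j\leq\varphi(i)$;
\item a \emph{fall}, of weight $-1$, if $\psi(j)\leq i$;
\item a \emph{slide}, of weight $0$, if $j<i$.
\end{itemize}
Each inequality in \eqref{eq:system} says that $t_j-t_i$ is less than the weight of a move from $i$ to $j$. So it suffices to show that every non-empty sequence of moves from $i$ to $i+mn$ has total weight greater than $mk$.

Since $\varphi$ is non-decreasing, a rise and a fall, in either order, combine into a slide. A slide next to any move can be absorbed into that move. So we may assume that the sequence is one slide, or $e\geq1$ rises, or $e\geq1$ falls.
\begin{itemize}
\item For a slide, $m<0$, so $0>mk$.
\item For rises, $i+mn\leq\varphi^e(i)$. If $e\leq mk$, then $m\geq1$, and \eqref{eq:rotation} gives $\varphi^e(i)\leq\varphi^{mk}(i)<i+mn$, a contradiction.
\item For falls, $\psi^e(i)\leq i-mn$, so $m<0$. If $-e\leq mk$, then \eqref{eq:rotation} gives $\psi^e(i)\geq\psi^{-mk}(i)>i-mn$, a contradiction.
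\end{itemize}

Thus \eqref{eq:system} has a solution. As the inequalities are strict, we can choose $t_0,\dots,t_{n-1}$ with distinct fractional parts. For $i<j$ we have $t_j-t_i<1$ if and only if $j\leq\varphi(i)$, so the underlying graph of $H_k(t)$ is $H$. As in~\cite{BGJKW}, we finish by switching. The signing of $H_k(t)$ and $\sigma$ are both anti-triangle-signings, so they differ by switching at a set of vertices. Adding $k$ to the values of these vertices performs the switching and keeps the fractional parts.
\end{proof}

\section{The relation algebra $56_{65}$}\label{sec:ra}
The algebra $\RA$ is the symmetric relation algebra with atoms $\mathrm{id},0,1,N$ whose forbidden triples not involving $\mathrm{id}$ are $NNN$, $111$, and the permutations of $001$. We refer to \cite[Sections~4 and~5]{BGJKW} for the general definitions and use only the following description. A \emph{square representation} of $\RA$ is a non-empty set whose pairs are labelled by $0$, $1$, and $N$ so that:
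\begin{itemize}
\item every point lies in pairs of all three labels, and
\item if $xy$ has label $\gamma$, then a point $z$ with $xz$ labelled $\alpha$ and $yz$ labelled $\beta$ exists if and only if $\alpha\beta\gamma$ is not forbidden.
\end{itemize}
We view it as a signed graph, with $N$ standing for non-edges. An arbitrary representation is a disjoint union of square ones. It is \emph{universal} if it satisfies every finite network which is satisfiable in some representation. It is \emph{finitely bounded} if its finite substructures are described by finitely many forbidden ones.

By \cite[Proposition~5.2]{BGJKW}, the signing of a square representation is an anti-triangle-signing. There is no independent set of size 3, so Proposition~\ref{prop:order} with $k=3$ shows that every square representation is induced by a coloured order. The key point is that such an order has to be dense in every colour.

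\begin{lemma}\label{lem:dense}
If a coloured order $(X,<,c)$ with $k=3$ induces a square representation of $\RA$, then every colour occurs strictly between any two points.
\end{lemma}
\begin{proof}
Put $(\lambda_0,\dots,\lambda_5)=(0,N,1,1,N,0)$, with indices in $\Z_6$. A pair $x<y$ has label $\lambda_{c(y)-c(x)}$, and $\lambda_j=\lambda_{-1-j}$ for all $j$. Fix $x<y$ and put $m=c(y)-c(x)$. For a third point $z$, the labels of $xz$ and $yz$ are
\[
\begin{array}{lll}
(\lambda_j,\lambda_{j-m}) & \text{with } j=c(z)-c(x) & \text{if } z>y,\\
(\lambda_j,\lambda_{j-m}) & \text{with } j=c(z)-c(x)-1 & \text{if } z<x,\\
(\lambda_j,\lambda_{j-m-1}) & \text{with } j=c(z)-c(x) & \text{if } x<z<y.
\end{array}
\]
Choose $(\alpha,\beta)$ from the following table.
\[
\begin{array}{c|cccccc}
m & 0&1&2&3&4&5\\ \hline
\lambda_m & 0&N&1&1&N&0\\
(\alpha,\beta) & (N,0)&(0,1)&(N,N)&(N,0)&(0,0)&(N,N)
\end{array}
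\]
The triple $\alpha\beta\lambda_m$ is never forbidden, so some $z$ realizes $(\alpha,\beta)$. However, $(\alpha,\beta)$ is never of the form $(\lambda_j,\lambda_{j-m})$:
\begin{itemize}
\item for $m\in\{0,3\}$, both or neither of $\lambda_j,\lambda_{j-m}$ equal $N$;
\item for $m\in\{2,5\}$, they are not both $N$;
\item if $\lambda_j=0$, then $\lambda_{j-1}\in\{0,N\}$ and $\lambda_{j-4}\in\{1,N\}$.
\end{itemize}
Hence $x<z<y$, and the order is dense. Moreover, if $m=0$, then $(\lambda_j,\lambda_{j-1})=(N,0)$ forces $j=1$. So between two points of colour $i$ there is one of colour $i+1$.

By density, between any two points some colour $i$ occurs infinitely often. Then so does $i+1$, and by repetition so does every colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
A square representation has at least two points and is induced by a coloured order $(X,<,c)$. By Lemma~\ref{lem:dense} it is infinite, and the order contains every finite coloured order. So every square representation has the same finite substructures as $\bS_3$. It follows that no representation is finite and that every representation is universal. By \cite[Theorem~1.4]{BGJKW}, every square one is finitely bounded.

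Now let $X$ be countable. It remains to deal with possible endpoints. Since the order is countable and dense, $X$ splits into a non-empty initial segment $L$ without a maximum and a non-empty final segment $U$ without a minimum. Place $U$ before $L$, and subtract $1$ from all colours in $L$. A pair with $x\in L$ and $y\in U$ now receives the label $\lambda_{c(x)-1-c(y)}=\lambda_{c(y)-c(x)}$. Thus the new coloured order induces the same representation. It has no endpoints, so it is generic by Lemma~\ref{lem:dense}. Hence the representation is isomorphic to $\bS_3$.

A countable square representation exists by~\cite{BGJKW}, so $\bS_3$ is one. Being a square representation is a first-order property, so elementary equivalence follows from the L\"owenheim--Skolem theorem.
\end{proof}

A representation of $\RA$ was found earlier by Luk\'acs (see~\cite{BJKKW}), and we claim no novelty for the existence of a concrete model. His representation is called non-universal in~\cite{BGJKW}. By Theorem~\ref{thm:unique} it is in fact universal, although no representation of $\RA$ is \emph{fully} universal~\cite{BJKKW}.

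\medskip

A structure is \emph{homogeneous} if all of its finite partial isomorphisms extend to automorphisms. An expansion is \emph{precompact} if each finite substructure has finitely many expansions in its age. It has the \emph{expansion property} if, for every finite expanded structure $A$, there is a finite substructure all of whose expansions contain $A$. Precompact Ramsey expansions with the expansion property are the optimal ones; see~\cite{NVT}.

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
For distinct $x,y\in\Q$, write $R_j(x,y)$ if $\lfloor\sqrt2(y-x)\rfloor\equiv j\pmod 6$. Such a pair has label $\lambda_j$ in $\bS_3$. The converse of $R_j$ is $R_{5-j}$, and $x<y$ in $\bX_\theta$ implies $R_{c(y)-c(x)}(x,y)$. The map $x\mapsto-x$ is an automorphism of $\bS_3$ which exchanges each $R_j$ with $R_{5-j}$.

The structure $(\Q;R_0,\dots,R_5)$ is the circular structure $\mathbf S(6)$ of~\cite{DB}. It is homogeneous, by the following argument. Let $g$ be a partial isomorphism with finite domain $F$, and let $x_0\in F$. Choose $\theta$ slightly below $\sqrt2x_0$, so that in $\bX_\theta$ the point $x_0$ has colour $0$ and is least in $F$. Choose $\theta'$ in the same way for $g(x_0)$ and $g(F)$. The colour of any other $y\in F$ is the $j$ with $R_j(x_0,y)$, and $y<z$ holds if and only if $R_{c(z)-c(y)}(y,z)$. So $g$ is a partial isomorphism from $\bX_\theta$ to $\bX_{\theta'}$. It extends to an isomorphism, which preserves every $R_j$.

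Next we show that every automorphism $g$ of $\bS_3$ either preserves all $R_j$ or exchanges each $R_j$ with $R_{5-j}$. Direct an edge from $x$ to $y$ if $R_0(x,y)$ or $R_3(x,y)$. Every induced path $xyz$ is then a directed path. So $g$ keeps the direction of $xy$ if and only if it keeps that of $yz$. By density, any two out-neighbours of $y$ have a common non-neighbour among the in-neighbours of $y$, and vice versa. Thus the complement of the graph induced by $N(y)$ is connected, and $g$ keeps the direction of all or of none of the edges at $y$.

Since $\bS_3$ is connected, $g$ keeps all directions or reverses all of them. After composing with $x\mapsto-x$ if necessary, it keeps all of them. Then $g$ preserves $R_0$, $R_3$, and their converses. It also preserves $R_1$, which consists of the non-edges in $R_0\circ R_0$, and hence $R_4$.

Put $R^+=R_0\cup R_1\cup R_2$ and
\[
O=\{(x,y,u,v): x\neq y,\ u\neq v,\text{ and } R^+(x,y)\Leftrightarrow R^+(u,v)\}.
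\]
We have just shown that all automorphisms of $\bS_3$ preserve $O$. By Theorem~\ref{thm:unique}, $\bS_3$ is $\omega$-categorical, so $O$ is first-order definable in it. A finite partial isomorphism of $(\bS_3,O)$ either preserves all $R_j$ or exchanges each $R_j$ with $R_{5-j}$. Composing with $x\mapsto-x$ in the second case, we see that it extends to an automorphism. So $(\bS_3,O)$ is homogeneous.

All relations of $(\bS_3,O)$ are quantifier-free definable in $\bX_\theta$, so $\bX_\theta$ can be viewed as a precompact expansion. Finite coloured orders form a Ramsey class~\cite{KPT,LNS}. Finally, let $A$ be a finite coloured order, and suppose that every finite substructure of $(\bS_3,O)$ has an expansion omitting $A$. By compactness, $\bS_3$ is then induced by a coloured order omitting $A$. This contradicts Lemma~\ref{lem:dense}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
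Let $G_i$ be the graph formed by the edges of sign $i$ in the signed graph of~\cite{BGJKW}. That paper asks for the complexity of $\mathrm{CSP}(G_1)$ \cite[Question~6.4]{BGJKW}, and for a description of the finite graphs which embed into $G_0$ and $G_1$. By Theorem~\ref{thm:unique}, the answers can be read off from $\bS_3$.

\begin{theorem}
We have $G_1\cong\C_3$ and $G_0\cong\overline{\C_6}$. In particular, $\mathrm{CSP}(G_1)$ is NP-complete.
\end{theorem}
\begin{proof}
Place $x\in\Q$ at $\sqrt2x\in\R/6\Z$. The edges of sign $0$ are the pairs at distance less than 1, which gives $\overline{\C_6}$. The edges of sign $1$ are the pairs at distance greater than 2, which gives $\C_3$ after halving all distances. The problem $\mathrm{CSP}(\C_3)$ is NP-complete by~\cite{BG}.
\end{proof}

Theorem~\ref{thm:universal} with $k=6$ thus describes the graphs which embed into $G_0$, and with $k=3$ it describes the complements of those which embed into $G_1$.

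\medskip

Proposition~\ref{prop:sharp} shows that no hole length can be excused in Theorem~\ref{thm:chi} for all $k$ at once. For a single small $k$ there may still be some room. Our example for holes of length 4 has $k=5$, which leaves the following case open.

\begin{question}
Let $G$ be a finite graph in which every neighbourhood is bipartite and whose complement is anti-triangle-signable. Must $\chi_c(G)$ be less than 4?
\end{question}

\end{document}
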